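\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\NN}{\mathcal{N}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{The optimal constant in the steady-state diffusion approximation of the Erlang-C model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Braverman, Dai and Feng proved that the normalized steady-state customer count of the Erlang-C system is within Wasserstein distance $205/\sqrt R$ of its diffusion approximation whenever the offered load $R$ is at least one. We show that the best possible constant is $\frac{11}{18}-\frac12e^{-4/3}=0.4793\ldots$, and that the bound with this constant holds for every stable system. We identify all sequences of systems that approach the bound. We also show that the optimal universal bound on the error in the mean customer count is $1/3$.
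\end{abstract}

\section{Introduction}

The Erlang-C, or $M/M/n$, system has $n$ servers, Poisson arrivals of rate $\lambda$, and exponential service times of rate $\mu$. It is stable when the offered load $R=\lambda/\mu$ is less than $n$. Let $X(\infty)$ be the steady-state customer count, and put
\[
\tilde X(\infty)=\frac{X(\infty)-R}{\sqrt R},\qquad \beta=\frac{n-R}{\sqrt R}.
\]
The diffusion approximation of $\tilde X(\infty)$ is the random variable $Y(\infty)$ with density proportional to
\begin{equation}\label{eq:density}
\exp\Big(-\int_0^x (y\wedge\beta)\,dy\Big),\qquad x\in\mathbb R .
\end{equation}
Braverman, Dai and Feng \cite[Theorem 1]{BDF}, who write $-\zeta$ for $\beta$, used Stein's method to prove that
\begin{equation}\label{eq:old}
d_W(\tilde X(\infty),Y(\infty))\le \frac{205}{\sqrt R}\qquad\text{for } 1\le R<n,
\end{equation}
where $d_W$ is the Wasserstein distance. They remarked that $205$ was probably not sharp. The order $1/\sqrt R$ is known to be correct \cite[Proposition 1]{BDFang}, so the remaining question about \eqref{eq:old} is its constant. Our main result answers it.

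\begin{theorem}\label{thm:main}
For all integers $n\ge1$ and all $0<R<n$,
\begin{equation}\label{eq:main}
d_W(\tilde X(\infty),Y(\infty))<\frac{c_*}{\sqrt R},\qquad\text{where}\quad c_*=\frac{11}{18}-\frac12e^{-4/3}=0.47931\ldots
\end{equation}
No smaller constant is possible, even if $R$ is restricted to exceed any given number.
\end{theorem}

We make three comments. First, stability is the only hypothesis. Thus in every stable Erlang-C system, $X(\infty)$ can be coupled with $R+\sqrt R\,Y(\infty)$ so that they differ on average by less than half a customer.

Second, the constant has a probabilistic meaning. If $\mathcal E$ is a unit exponential and $U$ is an independent uniform on $(0,1)$, then
\[
c_*=\E\Big|\frac13+\frac{\mathcal E}{2}-U\Big| .
\]
Informally, in a large and heavily loaded system the term $1/3$ comes from the error in the delay probability. The term $\mathcal E/2$ comes from the different decay rates of the two tails, and $U$ comes from rounding to an integer.

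Third, we do not use Stein's method. We compare the two distribution functions directly, in such a way that nothing is lost in the extremal regime. The decimal constants in the proof are elementary evaluations that can be checked on a calculator. We do not treat the Kolmogorov metric or the Erlang-A model, which are also studied in \cite{BDF}.

\subsection{Related Literature}

Universal error bounds for steady-state diffusion approximations were first proved by Gurvich, Huang and Mandelbaum \cite{GHM}, for the Erlang-A model. The work closest to ours is \cite{BDF} and its sequel by Braverman, Dai and Fang \cite{BDFang}. The latter gives a lower bound $C(\beta)/\sqrt R$ for fixed $\beta$. It also shows that a different diffusion, with a state-dependent coefficient, has error $O(1/R)$ for smoother test functions; see also \cite{BD}. For the approximation \eqref{eq:density} we know of no constant smaller than the one in \eqref{eq:old}. The analogous question for sums of independent variables goes back to Esseen \cite{Esseen}; see Goldstein \cite{Goldstein}.

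Several of our tools are borrowed. The substitution $e^u-1-u=w^2/2$ in Appendix~\ref{app:delay} underlies the Gaussian expansions and bounds of Janssen, van Leeuwaarden and Zwart \cite{JLZ08,JLZ11} for the Erlang formulas. D'Auria \cite{DAuria} proved that the diffusion underestimates the delay probability, and Lemma~\ref{lem:delay} is a quantitative form of that fact. In Appendix~\ref{app:quantile} we compare a discrete law with a normal law by differentiating in the parameter and counting sign changes, in the spirit of Zubkov and Serov \cite{ZS}.

Apart from Stirling's formula, we use two published results without proof.
\begin{itemize}
\item[(F1)] If $\mathrm{med}_k$ is the median of the gamma law with shape $k+1$ and scale $1$, then $\mathrm{med}_k-k$ decreases from $\log2$ to $2/3$ as $k=0,1,\ldots$ increases \cite{Alm}.
\item[(F2)] Ramanujan's sequence $\vartheta_n$, defined by $e^n/2=\sum_{k<n}n^k/k!+\vartheta_n n^n/n!$, is decreasing \cite{Szego,Watson}.
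\end{itemize}

\subsection{Notation}

We write $a^+=\max(a,0)$, $a^-=\max(-a,0)$ and $a\wedge b=\min(a,b)$. The standard normal density and distribution function are $\phi$ and $\Phi$. The distance $d_W$ is the supremum of $|\E f(\cdot)-\E f(\cdot)|$ over $1$-Lipschitz $f$, and it equals the $L^1$ distance between the two distribution functions. Throughout,
\[
s=n-R,\quad \delta=\frac1{\sqrt R},\quad \epsilon=\frac sR=\beta\delta,\quad \rho=\frac Rn=\frac1{1+\epsilon},\quad \ell=\log(1+\epsilon),
\]
and $\chi(y)=e^y-1-y$. Note that $\chi(y)/y^2$ is increasing on $(0,\infty)$.

Section~\ref{sec:results} states two further results. Section~\ref{sec:outline} splits the error into parts and states a bound for each. Section~\ref{sec:proof} proves \eqref{eq:main}. Section~\ref{sec:sharp} proves its optimality and the results of Section~\ref{sec:results}. The technical lemmas are proved in three appendices.

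\section{Main results}\label{sec:results}

Write $X=X(\infty)$ and $Z=R+\sqrt R\,Y(\infty)$, and let
\[
W=d_W(X,Z)=\sqrt R\;d_W(\tilde X(\infty),Y(\infty)).
\]
Inequality \eqref{eq:main} says that $W<c_*$. The optimality claim in Theorem~\ref{thm:main} is contained in the following description of the worst case.

\begin{theorem}\label{thm:extremal}
Along a sequence of stable Erlang-C systems, $W\to c_*$ if and only if $R\to\infty$ and $\beta\to0$.
\end{theorem}

In particular, the bound is asymptotically attained in the nondegenerate-slowdown regime, where $n-R$ stays bounded as $R\to\infty$. The next theorem replaces the bound $|\E X-\E Z|\le205$ of \cite{BDF}.

\begin{theorem}\label{thm:mean}
For all $n\ge1$ and $0<R<n$, we have $0<\E X-\E Z<1/3$. The difference tends to $1/3$ when $R\to\infty$ and $\beta\to0$.
\end{theorem}

For comparison, Table 1 of \cite{BDF} reports the value $0.32$ for $n=500$ and $R=499$.

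\section{Outline of the Approach}\label{sec:outline}

Below the level $n$, we are comparing multiples of a Poisson law and a normal law. Above it, we are comparing a geometric tail with an exponential tail. We treat the two regions separately.

\subsection{Splitting the Error}

Let $N$ be Poisson with mean $R$ and distribution function $F$. Let $G$ and $p$ be the distribution function and density of the normal law with mean and variance $R$. On $(-\infty,n)$, the distribution functions of $X$ and $Z$ are $\kappa_XF$ and $\kappa_ZG$, for some constants $\kappa_X,\kappa_Z>0$. Put $C_X=\Prob(X\ge n)$ and $C_Z=\Prob(Z\ge n)$. For $x\ge0$,
\[
\Prob(X>n+x)=C_X\rho^{\lfloor x\rfloor+1},\qquad \Prob(Z>n+x)=C_Ze^{-\epsilon x},
\]
and
\begin{equation}\label{eq:C}
C_X=\kappa_X\frac{n\Prob(N=n)}{s},\qquad C_Z=\kappa_Z\frac{\phi(\beta)}{\beta},\qquad 1-C_Z=\kappa_Z\Phi(\beta).
\end{equation}
Flow balance gives $\E(X\wedge n)=R$. Integrating the derivative of \eqref{eq:density} gives $\E(Z\wedge n)=R$. Hence
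\begin{equation}\label{eq:idle}
\kappa_X\int_{-\infty}^nF=\kappa_Z\int_{-\infty}^nG=s .
\end{equation}
We measure the error in the delay probability by the numbers $\gamma$ and $\eta$ defined by
\[
C_X/C_Z=1+\epsilon\gamma=e^{\epsilon\eta}.
\]
Finally, set
\begin{gather*}
\Sigma=2\int_{-\infty}^n(F-G)^+,\qquad \Delta=\int_{-\infty}^n(F-G),\qquad \NN=\frac{2\beta\Delta^-}{\phi(\beta)},\\
\T=\int_0^\infty\big|(1+\epsilon\gamma)\rho^{\lfloor x\rfloor+1}-e^{-\epsilon x}\big|\,dx .
\end{gather*}

\begin{lemma}\label{lem:split}
We have $\E X-\E Z=C_Z\gamma$ and $C_Z\T\le W\le C_Z(\T+\NN)+\kappa_Z\Sigma$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:idle} and $\int_0^\infty\rho^{\lfloor x\rfloor+1}dx=1/\epsilon$. The region $[n,\infty)$ contributes exactly $C_Z\T$ to $W$. By \eqref{eq:idle}, the region $(-\infty,n)$ contributes
\[
2\int_{-\infty}^n(\kappa_XF-\kappa_ZG)^+\le\kappa_Z\Sigma+2(\kappa_X-\kappa_Z)^+\int_{-\infty}^nF=\kappa_Z\Sigma+2\kappa_Z\Delta^- .
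\]
The last term equals $C_Z\NN$ by \eqref{eq:C}.
\end{proof}

\subsection{Bounds Below the Level $n$}

The next two lemmas are proved in Appendices~\ref{app:sigma} and~\ref{app:norm}.

\begin{lemma}\label{lem:sigma}
For all $0<R<n$, we have $\Sigma\le c_*\Phi(\beta)-0.059$.
\end{lemma}

\begin{lemma}\label{lem:norm}
Let $s_1=1/2$, and let $s_n=3/5$ for $n\ge2$. If $s\ge s_n$, then $\Delta\ge0$, and so $\kappa_X\le\kappa_Z$. In all cases,
\[
\NN\le\frac{1+1/(8n)}{6\sqrt n}\,\beta\sqrt{1+\frac{\beta^2}{4n}}\,\Big(1-\frac s{s_n}\Big)^+ .
\]
\end{lemma}

\subsection{Bounds Above the Level $n$}

Define
\[
H(x)=\int_0^\infty e^{-v}\big((x-v/2)^+\big)^2dv .
\]
This function is convex, vanishes for $x\le0$, and equals $x^2-x+\frac12-\frac12e^{-2x}$ for $x\ge0$. For $0\le x\le1$ put
\[
J(x)=x+H(1-x)=x^2+\tfrac12-\tfrac12e^{2x-2},\qquad\text{so that}\quad J(1/3)=c_* .
\]
The following lemmas are proved in Appendices~\ref{app:delay} and~\ref{app:tail}.

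\begin{lemma}\label{lem:delay}
We always have $\gamma>0$ and $\eta>0$. Moreover:
\begin{itemize}
\item[(a)] If $\beta\le1$ and $M=1.254+0.57\beta$, then $\dfrac1\eta\ge\dfrac6{2+\beta M}+\dfrac\delta M$.
\item[(b)] If $\beta\ge1$, then $s\ge s_n$ and $\gamma\le\frac23+0.136\,(\beta e^{\beta^2/2}-e^{1/2})$.
\item[(c)] If $R\to\infty$ and $\beta\to0$, then $\gamma\to1/3$ and $\eta\to1/3$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:tail}
\begin{itemize}
\item[(a)] We always have $\T\le\gamma+\frac12((1-\gamma)^+)^2$.
\item[(b)] If $\epsilon\le13/8$, then $\T\le\gamma+H(1-\eta)$.
\item[(c)] If $\epsilon\to0$ and $\eta\to1/3$, then $\T\to c_*$.
\end{itemize}
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

When $\beta>0$, the term $\T+\NN$ may exceed $c_*$. The next proposition shows that the excess is covered by the slack $0.059$ in Lemma~\ref{lem:sigma}.

\begin{proposition}\label{prop}
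For all $0<R<n$, we have $\T+\NN\le c_*+0.1478\,\beta e^{\beta^2/2}$.
\end{proposition}

By \eqref{eq:C}, $C_Z\beta e^{\beta^2/2}=\kappa_Z\phi(0)$. Also $0.1478\,\phi(0)<0.05897$. Lemmas~\ref{lem:split} and~\ref{lem:sigma} and Proposition~\ref{prop} therefore give
\begin{equation}\label{eq:strict}
W\le c_*C_Z+0.05897\kappa_Z+c_*(1-C_Z)-0.059\kappa_Z=c_*-3\cdot10^{-5}\kappa_Z .
\end{equation}
This proves \eqref{eq:main}.

\begin{proof}[Proof of Proposition~\ref{prop}]
\emph{Case 1: $\beta\ge1$.} Here $\NN=0$ by Lemmas~\ref{lem:norm} and~\ref{lem:delay}(b). The bound in Lemma~\ref{lem:tail}(a) is nondecreasing and $1$-Lipschitz in $\gamma\ge0$. Hence
\[
\T\le\tfrac{13}{18}+0.136\,(\beta e^{\beta^2/2}-e^{1/2}).
\]
This suffices, because $\frac{13}{18}-c_*<0.243<0.1478\,e^{1/2}$.

\medskip
\emph{Preparation for $\beta\le1$.} Since $R+\beta\sqrt R=n\ge1$, we have $\epsilon\le\delta<13/8$. By Lemma~\ref{lem:tail}(b), $\T\le\Upsilon(\eta)$, where
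\[
\Upsilon(y)=\frac{e^{\epsilon y}-1}{\epsilon}+H(1-y)=J(y)+\frac{\chi(\epsilon y)}{\epsilon}
\]
is convex on $[0,1]$. The function $J$ increases on $[1/4,1]$, and $\Upsilon(0)<0.44<J(1/4)$. It follows that
\begin{equation}\label{eq:ups}
\T\le J(\bar\eta)+\frac{\chi(\epsilon\bar\eta)}{\epsilon}\qquad\text{whenever }\max(\eta,\tfrac14)\le\bar\eta\le1 .
\end{equation}
On $[1/4,1]$ we have $J''\le1.56$, so on that interval
\begin{equation}\label{eq:Q}
J(\bar\eta)\le c_*+Q(\bar\eta-\tfrac13),\qquad Q(y)=J'(\tfrac13)\,y+0.78y^2,\qquad J'(\tfrac13)=0.40306\ldots
\end{equation}
With $M$ as in Lemma~\ref{lem:delay}(a), put
\[
x=\frac{\beta M}{6}=0.209\beta+0.095\beta^2,\qquad \eta_0=\frac13+x\le0.6374 .
\]
That lemma reads $1/\eta\ge1/\eta_0+\delta/M$. We will also use
\begin{equation}\label{eq:rhs}
0.1478\,\beta e^{\beta^2/2}\ge0.1478\beta+0.0739\beta^3+0.018475\beta^5 .
\end{equation}

\emph{Case 2: $\beta\le1$ and $n\ge2$.} Now $\delta\le1$. Take $\bar\eta=(1/\eta_0+\delta/M)^{-1}$, and put $z=\eta_0-\bar\eta$. The ratio $\nu=\eta_0/M=1/(3M)+\beta/6$ increases with $\beta$ and lies in $[0.2658,0.3495]$. Since $z=\delta\nu\bar\eta$ and $z/\eta_0=\delta\nu/(1+\delta\nu)$, we obtain
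\[
\bar\eta\ge0.2633,\qquad z\ge0.0699\,\delta,\qquad z/\eta_0\le0.259,\qquad z\le0.1651 .
\]
Also $\epsilon\bar\eta\le(1/\eta_0+1/M)^{-1}\le0.473$, and therefore
\[
\frac{\chi(\epsilon\bar\eta)}{\epsilon}\le0.59\,\epsilon\bar\eta^2=3.54\,xz\Big(1-\frac z{\eta_0}\Big).
\]
Expanding $Q(x-z)$ in \eqref{eq:ups}--\eqref{eq:Q} gives
\[
\T-c_*\le Q(x)+zB,\qquad B=1.98x-J'(\tfrac13)+\frac z{\eta_0}(0.26-2.76x).
\]
If $\NN>0$, then $s<0.6$, so $R>1.4$ and $\beta<0.508$. Since $\beta(1-s/0.6)=\delta s(1-s/0.6)\le0.15\,\delta$, Lemma~\ref{lem:norm} then gives $\NN\le0.0191\,\delta$.

For $\beta\le0.55$ we have $B\le1.98x-0.3356<0$, and hence
\[
zB+\NN\le\delta\,(0.1385x-0.0043)\le0.029\beta .
\]
For $\beta>0.55$ we have $\NN=0$ and $B\le1.98x-0.403\le0.199\beta$, and hence $zB+\NN\le0.033\beta$.

In addition, $Q(x)\le0.0843\beta+0.0724\beta^2+0.031\beta^3+0.0071\beta^4$. By \eqref{eq:rhs}, it remains to check that
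\[
0.0305-0.0724\beta+0.0429\beta^2-0.0071\beta^3+0.018475\beta^4>0\quad\text{on }[0,1].
\]
This polynomial is convex. At $\beta=0.7$ its value exceeds $0.0028$ and its slope lies in $(0,0.003)$. So it is positive on $[0,1]$.

\medskip
\emph{Case 3: $\beta\le1$ and $n=1$.} Now $\delta=\beta/2+\sqrt{1+\beta^2/4}$, so $1+\beta/2\le\delta\le1+0.62\beta$. In particular $\delta/M\ge0.797$. Take $\bar\eta=0.264+0.16\beta$. Then $\eta\le\eta_0/(1+0.797\eta_0)\le\bar\eta$, because
\[
\eta_0(1-0.797\bar\eta)\le0.2632+0.1226\beta+0.0484\beta^2-0.0121\beta^3\le\bar\eta .
\]
Since $\epsilon\bar\eta\le0.687$, we have $\chi(\epsilon\bar\eta)/\epsilon\le0.64\,\beta(1+0.62\beta)\bar\eta^2$. Thus \eqref{eq:ups}--\eqref{eq:Q} give
\[
\T-c_*\le-0.0241+0.0918\beta+0.1017\beta^2+0.05\beta^3+0.0102\beta^4 .
\]
Next, $s=\beta(\delta-\beta)\ge\beta-\beta^2/2$, so $1-2s\le(1-\beta)^2$. Moreover, $s<1/2$ only if $\beta^2<1/2$. Lemma~\ref{lem:norm} therefore gives $\NN\le0.2\,\beta(1-\beta)^2$.

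Subtract these two bounds from \eqref{eq:rhs}, and use $0.018475\beta^2-0.0102\beta\ge-0.0015$. What is left is at least
\[
0.0241-0.144\beta+0.2983\beta^2-0.1776\beta^3 .
\]
This cubic has its only local minimum at $\beta=0.352\ldots$, where it exceeds $0.002$. It equals $0.0008$ at $\beta=1$. So it is positive on $[0,1]$.
\end{proof}

\section{Sharpness and the Error in the Mean}\label{sec:sharp}

By \eqref{eq:C}, $1/C_Z=1+\beta\Phi(\beta)/\phi(\beta)$. Thus $C_Z\to1$ if and only if $\beta\to0$.

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
Suppose that $R\to\infty$ and $\beta\to0$. Then $\epsilon\to0$, and Lemmas~\ref{lem:delay}(c) and~\ref{lem:tail}(c) give $C_Z\T\to c_*$. Since $C_Z\T\le W<c_*$, we get $W\to c_*$.

Conversely, suppose that $W\to c_*$. By \eqref{eq:strict}, $\kappa_Z\to0$. Hence $C_Z\to1$, $\beta\to0$ and $\epsilon\to0$. Lemmas~\ref{lem:split}--\ref{lem:norm} then give $\T\to c_*$. Suppose that $\delta\ge\delta_0>0$ along a subsequence. Along it, Lemma~\ref{lem:delay}(a) shows that eventually $\eta\le\bar\eta$ for some fixed $\bar\eta\in[1/4,1/3)$. Then \eqref{eq:ups} gives $\limsup\T\le J(\bar\eta)<c_*$, a contradiction. So $R\to\infty$.
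\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Recall that $\E X-\E Z=C_Z\gamma$. Positivity and the limit follow from Lemma~\ref{lem:delay}.

Let $\beta\le1$. The inequality $y/(e^y-1)\ge1-y/2$ gives
\[
\frac1\gamma\ge\frac1\eta-\frac\epsilon2\ge\frac6{2+\beta M}+\delta\Big(\frac1M-\frac\beta2\Big)>\frac6{2+\beta M},
\]
because $\beta M\le1.824$. Hence $3\gamma<1+0.912\beta\le1/C_Z$.

Let $\beta\ge1$. Then $\gamma\le0.405\,\beta e^{\beta^2/2}$ by Lemma~\ref{lem:delay}(b), and $C_Z\le\phi(\beta)/(\beta\Phi(1))$. Hence $C_Z\gamma<0.2$.
\end{proof}

\appendix
\section*{Appendices}

Appendix~\ref{app:A} compares the Poisson and normal laws. Appendix~\ref{app:B} treats the normalizing constants and the delay probability. Appendix~\ref{app:tail} treats the tails.

\section{Poisson--Normal Bounds}\label{app:A}

Throughout this appendix,
\[
\theta=0.682,\qquad \tau=\tfrac12-\tfrac23\theta=0.04533\ldots
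\]

\subsection{Quantile Bounds}\label{app:quantile}

\begin{lemma}\label{lem:quantile}
\begin{itemize}
\item[(a)] Let $R\ge1$, and let $k\ge0$ be an integer with $k+\theta\le R$. Then $F(k)\le\Phi(z)$, where
\[
z=\sqrt{3R+6(k+\theta)}-3\sqrt R\le0 .
\]
This $z$ satisfies $R+\sqrt R\,z+z^2/6=k+\theta$.
\item[(b)] For every $R>0$, we have $F(0)\le G(0.7)$, and $F(k)\le G(k+\theta)$ for all $k\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
We fix $k$ and vary $R$. Recall that $\frac{d}{dR}F(k)=-e^{-R}R^k/k!$, and that $F(k)=1/2$ at $R=\mathrm{med}_k$. We have $\mathrm{med}_0=\log2$ and $\mathrm{med}_1<1.679$. So by (F1), $\mathrm{med}_k<k+0.679$ for all $k\ge1$.

\emph{Step 1: $R\ge m$.} Fix $m\ge k+\theta$. For $r=\sqrt R\ge\sqrt m$, put $\sigma=\sqrt{3r^2+6m}$, $z=\sigma-3r$, and $\psi(r)=\Phi(z)-F(k)$. The derivative $\psi'$ has the sign of
\[
L(r)=\log\frac{2r^{2k+1}e^{-r^2}}{k!\,\phi(z)|z'|}.
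\]
Using $z'=-3(\sigma-r)/\sigma$ and $z''=18m/\sigma^3$, we find
\[
L'(r)=\frac{2k+1-2m}{r}+\Big[\frac{2m}r+10r-\frac{18(r^2+m)}\sigma\Big]+\frac{6m}{\sigma^2(\sigma-r)} .
\]
The first term is at most $-0.364/r$. The bracket is nonpositive, because
\[
27r^2(r^2+m)^2-(m+5r^2)^2(r^2+2m)=2(r^2-m)^3\ge0 .
\]
Since $\sigma\ge r+2\sqrt m$ and $\sigma^2\ge6\sqrt{2m}\,r$, the last term is at most $1/(2\sqrt2\,r)<0.354/r$. So $L$ is decreasing, and $\psi'$ can only change sign from $+$ to $-$. As $\psi(\infty)=0$, it follows that $\psi\ge0$ to the right of any point where $\psi\ge0$.

If $m\ge\mathrm{med}_k$, then $R=m$ is such a point. For $k=0$ and $m=\theta$, the point $R=1$ works, since $\Phi(\sqrt{7.092}-3)>0.368>e^{-1}$. This proves (a).

From now on, let $m=0.7$ if $k=0$, and $m=k+\theta$ if $k\ge1$. Since $R+\sqrt R\,z\le m$, we have also proved (b) for $R\ge m$.

\emph{Step 2: $R\le m$.} Write $R=me^{-v}$ with $v\ge0$, and $y=(m-R)/\sqrt R=2\sqrt m\sinh(v/2)$. Redefine $\psi(v)=\Phi(y)-F(k)$. Then $\psi'=\phi(y)\,y'\,(1-e^{\Lambda})$, where
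\begin{gather*}
\Lambda(v)=\Lambda(0)-(k+1-m)v+m(\sinh v-v)-\log\cosh(v/2),\\
e^{\Lambda(0)}=\sqrt{2\pi}\,m^{k+1/2}e^{-m}/k! .
\end{gather*}
We claim that $\Lambda(0)\le1/(20m)$. For $k=0$, this holds because $\Lambda(0)<0.041$. For $k\ge1$, put $t=k+1/2$. Stirling's formula in Burnside's form gives $k!\ge\sqrt{2\pi}\,t^te^{-t-1/(24t)}$. Since $m^te^{-m}\le t^te^{-t}$, we get $\Lambda(0)\le1/(24t)\le1/(20m)$.

Let $v_1=1/(6m)<0.24$. On $[0,v_1]$ we have $m(\sinh v-v)\le0.03v^2\le\log\cosh(v/2)$, and so
\[
\Lambda(v)\le\Lambda(0)-0.3v\le0.3(v_1-v).
\]
On this interval, therefore, $e^\Lambda-1\le0.3(v_1-v)e^{\Lambda(0)}$ and $\phi(y)y'\le1.01\,\phi(0)\sqrt m$. Put $P=e^{-m}m^k/k!=\phi(0)e^{\Lambda(0)}/\sqrt m$. Integrating gives
\[
\psi(v)\ge\psi(0)-0.0043\,P/m\qquad\text{for }0\le v\le v_1 .
\]
The function $e^{-R}R^k$ decreases for $R\ge k$, so $\psi(0)\ge(m-\mathrm{med}_k)P\ge0.0047\,P/m$. Thus $\psi\ge0$ on $[0,v_1]$.

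Finally, $\Lambda'$ is convex on $[0,\infty)$ with $\Lambda'(0)<0$, so $\Lambda$ first decreases and then increases. Since $\Lambda(v_1)\le0$, on $[v_1,\infty)$ the function $\psi$ first increases and then decreases to $\psi(\infty)=0$. This proves (b).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sigma}}\label{app:sigma}

Write $\Sigma=\sum_{k=0}^{n-1}T_k$, where $T_k=2\int_k^{k+1}(F(k)-G)^+$. If $F(k)\le G(k+t)$ with $0\le t\le1$, then integration by parts gives
\begin{equation}\label{eq:Tk}
T_k\le2\int_0^tx\,p(k+x)\,dx .
\end{equation}
Let $q_k$ denote the right side with $t=\theta$. By Lemma~\ref{lem:quantile}(b), $T_k\le q_k$ for $k\ge1$.

\medskip
\emph{Step 1: summing the $q_k$.} On $[-\tau,1-\tau]$, let $f(x)=2x\,1_{(0,\theta)}(x)-\theta^2$. The choice of $\tau$ makes $\int f=\int xf=0$. Hence the second primitive $f_2$ of $f$, started at $-\tau$, vanishes at both endpoints together with its derivative. The derivative $f_2'$ is first negative and then positive, so $f_2\le0$. For $x\le\theta$,
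\[
f_2(x)=\tfrac13(x^+)^3-\tfrac12\theta^2(x+\tau)^2 .
\]
The minimum of $f_2$ is attained at $x=0.5067\ldots$ and exceeds $-0.0276$. Two integrations by parts give
\[
q_k-\theta^2\big[G(k+1-\tau)-G(k-\tau)\big]=\int_{-\tau}^{1-\tau}f_2(x)\,p''(k+x)\,dx .
\]
Since $\int_{\mathbb R}(p'')^-=2\phi(1)\delta^2$, we obtain for all integers $i\le n$
\begin{equation}\label{eq:window}
\sum_{k=i}^{n-1}q_k\le\theta^2\Phi(\beta-\tau\delta)-\theta^2G(i-\tau)+0.0134\,\delta^2 .
\end{equation}

For fixed $\delta$, the function $\beta\mapsto c_*\Phi(\beta)-\theta^2\Phi(\beta-\tau\delta)$ first increases and then decreases. Evaluating it at $0$ and $\infty$ shows that it is at least $0.007+0.0071(\delta\wedge1)$ for $\beta\ge0$. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
\Sigma\le\theta^2\Phi(\beta-\tau\delta)-g\qquad\text{for some }g\ge0.052-0.0071(\delta\wedge1).
\end{equation}

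\emph{Step 2: $R\ge1$.} Let $\Theta$ have density $2x/\theta^2$ on $(0,\theta)$, and put
\[
A(x)=R-x-\sqrt{6R(\theta-x)},\qquad K=\big(\lfloor A(\Theta)\rfloor+1\big)^+ .
\]
The function $A$ increases on $(0,\theta)$ to the value $R-\theta$. So $K\le n$ and $K\le R-\theta+1$. We claim that
\begin{equation}\label{eq:K}
T_k\le\Prob(K\le k)\,q_k\qquad\text{for all }k\ge0 .
\end{equation}
If $k\ge R-\theta$, then $k\ge1$ and the probability is one, so \eqref{eq:K} holds. Otherwise, take $z$ from Lemma~\ref{lem:quantile}(a) and set $t_k=\theta-z^2/6$, so that $F(k)\le G(k+t_k)$. If $t_k\le0$, then $T_k=0$. If $t_k>0$, then $A(t_k)=k$, so $\Prob(K\le k)=t_k^2/\theta^2$. Since $p$ increases on $[k,k+\theta]$, \eqref{eq:Tk} gives $T_k\le(t_k/\theta)^2q_k$. This proves \eqref{eq:K}.

By \eqref{eq:K}, $\Sigma\le\E\sum_{k=K}^{n-1}q_k$. Suppose that, for some $a\ge1$,
\begin{equation}\label{eq:EK}
\E K\ge R+\tau-a\sqrt R .
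\end{equation}
The tangent to $\Phi$ at $-a$ lies below $\Phi$ on $(-\infty,a]$, and $\delta(K-\tau-R)<1$. Hence $\E G(K-\tau)\ge\Phi(-a)$. By \eqref{eq:window}, we may then take $g=\theta^2\Phi(-a)-0.0134\,\delta^2$. We will prove \eqref{eq:EK} with $a=1.15$ for $R\ge2$, and with $a=1.12$ for $1\le R\le2$. This gives \eqref{eq:goal}, because $\theta^2\Phi(-1.15)>0.0581$ and $\theta^2\Phi(-1.12)>0.061$.

Let $R\ge2$. A beta integral gives
\[
\E A(\Theta)+\tfrac12=R+\tau-\tfrac8{15}\sqrt{6\theta R}\ge R+\tau-1.0789\sqrt R .
\]
With $\sigma=\sqrt{\theta-x}$, the density $f_A$ of $A(\Theta)$ at the point $A(x)$ is
\[
\frac{4\sigma(\theta-\sigma^2)}{\theta^2(\sqrt{6R}-2\sigma)} .
\]
This is a concave function of $\sigma$ divided by a positive affine one, so $f_A$ is unimodal. It is at most $0.8$, because $\sigma(\theta+0.4\theta^2-\sigma^2)<0.312<0.2\,\theta^2\sqrt{12}$. Writing $\{y\}$ for the fractional part and integrating by parts, we get
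\[
\E\{A(\Theta)\}-\tfrac12=\int\tfrac12\{y\}(1-\{y\})\,df_A(y)\le\tfrac18\max f_A\le0.1 .
\]
Thus $\E K\ge R+\tau-1.0789\sqrt R-0.1\ge R+\tau-1.15\sqrt R$.

Let $1\le R\le2$. Then $\E K\ge1-t_0^2/\theta^2$, where $t_0=\sqrt{3R^2+6\theta R}-2R>0$. This is a concave function of $R$, and its tangent at $R=2$ gives $t_0\le0.911-0.209R$. The convex function
\[
(0.911-0.209R)^2/\theta^2+R+\tau-1.12\sqrt R
\]
is less than $0.99$ at $R=1$ and at $R=2$. This proves \eqref{eq:EK}.

\medskip
\emph{Step 3: $0.45\le r\le1$, where $r=\sqrt R$.} By Lemma~\ref{lem:quantile}(b) and \eqref{eq:Tk},
\[
T_0\le q_0+(0.7^2-\theta^2)\phi(0)/r\le q_0+0.01/r .
\]
By \eqref{eq:window} with $i=0$, we may take
\[
g(r)=\theta^2\Phi(-y)-\frac{0.0134}{r^2}-\frac{0.01}r,\qquad y=r+\frac\tau r .
\]
On this range, $0<y'\le1-\tau$, $y''\ge2\tau$, $\phi(y)\ge0.23$ and $y\phi(y)\le\phi(1)$. Therefore
\[
g''=\theta^2\phi(y)\big(y(y')^2-y''\big)-\frac{0.0804}{r^4}-\frac{0.02}{r^3}\le0.103-0.009-0.1<0 .
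\]
Since $g(0.45)>0.046$ and $g(1)>0.045$, concavity gives \eqref{eq:goal}.

\medskip
\emph{Step 4: $r\le0.45$.} Here we prove the lemma directly. Define $t$ by $G(t)=F(0)$, so that $0<t\le0.7$ and $T_0=2\int_0^txp(x)\,dx$. Since $R<0.35$, reflection about $0.35$ shows that $\int_0^t(x-0.35)p(x)\,dx\le0$. Hence
\[
T_0\le0.7\,\big(e^{-r^2}-\Phi(-r)\big)\le0.7\,\big(\tfrac12+0.399r-0.898r^2\big)\le0.382 .
\]
Moreover, $\beta\ge(1-R)/r\ge1.77$, and
\[
\sum_{k\ge1}T_k\le2\int_1^\infty(1-G)\le0.9\,\big[\phi(1.77)-1.77\,\Phi(-1.77)\big]\le0.014 .
\]
Thus $\Sigma\le0.396<c_*\Phi(1.77)-0.059$. \qed

\section{Normalizing Constants and the Delay Probability}\label{app:B}

Fix $n$ and regard $R$ as the variable. Put
\[
I_N=\int_{-\infty}^nF=n\Prob(N=n)+sF(n-1),\qquad I_G=\int_{-\infty}^nG=s\Big(\Phi(\beta)+\frac{\phi(\beta)}\beta\Big),
\]
so that $\Delta=I_N-I_G$. We have $I_N'=-F(n-1)$ and $I_N''=\Prob(N=n-1)$. Also $\beta=2\sqrt n\sinh(\ell/2)$. Stirling's formula gives
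\begin{equation}\label{eq:stirling}
n\Prob(N=n)=\sqrt n\,\phi(\beta)\exp\big(n(\sinh\ell-\ell)-\varsigma_n\big),\qquad 0<\varsigma_n<\frac1{12n},
\end{equation}
where $\varsigma_n$ depends only on $n$.

\subsection{Proof of Lemma~\ref{lem:norm}}\label{app:norm}

We first show that $\Delta\ge0$ at $s=s_n$. Taylor's theorem gives
\[
I_G\le s/2+\phi(0)\sqrt R\,(1+\beta^2/2).
\]
For $n=1$, this yields $I_G<0.603<e^{-1/2}=I_N$. For $n=2$, it yields $I_G<0.833<3.4e^{-1.4}=I_N$.

Let $n\ge3$ and $s=0.6$, and put $P=e^{-n}n^n/n!$. At $R=n$ we have $I_N=nP$ and $I_N'=\vartheta_nP-1/2$. On $[n-1,n]$ we have $I_N''\ge P$. By (F2), $\vartheta_n\le\vartheta_3<0.343$. Hence
\[
I_N-\frac s2\ge P\Big(n-\vartheta_ns+\frac{s^2}2\Big)\ge\frac{\phi(0)}{\sqrt n}\Big(1-\frac1{12n}\Big)(n-0.026)\ge\frac{\phi(0)}{\sqrt n}(n-0.11).
\]
On the other hand,
\begin{align*}
I_G-\frac s2&\le\frac{\phi(0)}{\sqrt n}\Big(\sqrt{nR}+0.18\sqrt{n/R}\Big)\\
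&\le\frac{\phi(0)}{\sqrt n}\Big(n-0.12-\frac{0.045}n+\frac{0.054}R\Big)\le\frac{\phi(0)}{\sqrt n}(n-0.112).
\end{align*}
So $\Delta\ge0$ at $s=s_n$ for every $n$.

Next, differentiation in $R$ gives
\[
\Big(\frac{I_N}s\Big)'=\frac{n\Prob(N=n)}{s^2},\qquad \Big(\frac{I_G}s\Big)'=\frac{\omega(R)}{s^2},\qquad\text{where }\omega(R)=\sqrt n\,\phi(\beta)\cosh(\ell/2).
\]
By \eqref{eq:stirling},
\begin{equation}\label{eq:wronskian}
\Big(\frac\Delta s\Big)'=\frac{\omega(R)}{s^2}\big(e^{\Omega(\ell)}-1\big),\qquad \Omega(\ell)=n(\sinh\ell-\ell)-\log\cosh(\ell/2)-\varsigma_n .
\end{equation}
We have $\Omega(0)<0$, and $\Omega'$ is convex on $[0,\infty)$ with $\Omega'(0)=0$. So $\Omega$ changes sign exactly once, from $-$ to $+$. As $R$ increases from $0$ to $n$, the ratio $\Delta/s$ therefore starts at $0$, increases, and then decreases. It follows that $\Delta\ge0$ for all $s\ge s_n$. By \eqref{eq:idle}, this is equivalent to $\kappa_X\le\kappa_Z$.

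Finally, let $s<s_n$. For all $\ell\ge0$,
\[
e^{\Omega}-1\ge\frac{n\ell^3}6-\frac{\ell^2}8-\frac1{12n}\ge-\frac1{12n}\Big(1+\frac1{8n}\Big).
\]
The function $\omega$ increases with $R$, because $\log\cosh(\ell/2)-n\cosh\ell$ decreases in $\ell$. Integrating \eqref{eq:wronskian} from $n-s_n$ to $R$ gives
\[
\Delta\ge-\frac{\omega(R)}{12n}\Big(1+\frac1{8n}\Big)\Big(1-\frac s{s_n}\Big).
\]
Since $\cosh(\ell/2)=\sqrt{1+\beta^2/(4n)}$, this is the stated bound on $\NN$. \qed

\subsection{Proof of Lemma~\ref{lem:delay}}\label{app:delay}

For $w\ge0$, define $u(w)\ge0$ by $\chi(u)=w^2/2$. Then
\begin{equation}\label{eq:u}
0<w-u(w)\le\frac{w^2}{6+w}\quad\text{for }w>0,\qquad w-u(w)\sim\frac{w^2}6\quad\text{as }w\to0 .
\end{equation}
The upper bound is trivial when $u\ge6$. For $u<6$ it is equivalent to $2\chi(u)\le u^2/(1-u/6)^2$, which holds coefficient by coefficient.

By \eqref{eq:C} and \eqref{eq:idle}, $1/C_X=I_N/(n\Prob(N=n))$. The formula for $I_N''$ gives
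\[
I_N=\int_R^\infty(x-R)\frac{e^{-x}x^{n-1}}{(n-1)!}\,dx .
\]
Substituting $x=Re^{u(\delta v)}$, we obtain the first of the formulas
\[
\frac1{C_X}=\int_0^\infty v\,e^{s\,u(\delta v)-v^2/2}\,dv,\qquad \frac1{C_Z}=\int_0^\infty v\,e^{\beta v-v^2/2}\,dv .
\]
The second is a restatement of $1/C_Z=1+\beta\Phi(\beta)/\phi(\beta)$. Let $V$ have density $C_Z\,ve^{\beta v-v^2/2}$ on $(0,\infty)$. Since $\beta=s\delta$ and $s=\epsilon R$,
\begin{equation}\label{eq:eta}
e^{-\epsilon\eta}=\E\exp\big(-\epsilon R\,[\delta V-u(\delta V)]\big).
\end{equation}
In particular, $\eta>0$ and $\gamma>0$.

\medskip
\emph{(a)} Apply Jensen's inequality to \eqref{eq:eta}, and use \eqref{eq:u}. Then apply it again, to the concave function $v/(6+\delta v)$ under the size-biased law of $V$. This gives
\[
\eta\le\E\frac{V^2}{6+\delta V}\le\Big(\frac6{\E V^2}+\frac\delta{\E V}\Big)^{-1}.
\]
Integration by parts gives $\E V^2=2+\beta\,\E V$ and $\E V=\beta+\big(\beta+\phi(\beta)/\Phi(\beta)\big)^{-1}$. It remains to show that $\E V\le M$ for $\beta\le1$. With $b=\sqrt{\pi/2}$ we have $\Phi(\beta)/\phi(\beta)\le(b+\beta)/(1-\beta^2/2)$, and so
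\[
\E V-\beta\le\frac{b+\beta}{1+b\beta+\beta^2/2}\le1.254-0.43\beta .
\]
After clearing the denominator, the last inequality follows from $0.14\beta+0.088\beta^2-0.215\beta^3\ge0$.

\medskip
\emph{(b)} If $\beta\ge1$, then $s\ge\max(\sqrt R,1-R)>0.6$. So $\kappa_X\le\kappa_Z$ by Lemma~\ref{lem:norm}. Put $t=\beta^2/2$. The standard inequality $(1+\epsilon)\ell-\epsilon\ge\epsilon^2/(2+2\epsilon/3)$ gives
\[
n(\sinh\ell-\ell)=t-R\big((1+\epsilon)\ell-\epsilon\big)\le\frac{t\epsilon}{3+\epsilon}.
\]
By \eqref{eq:C} and \eqref{eq:stirling},
\[
\gamma\le D(t):=\frac{\sqrt{1+\epsilon}\;e^{t\epsilon/(3+\epsilon)}-1}{\epsilon}.
\]
We have $D(1/2)\le2/3$. Indeed, this is the inequality $\frac12\log(1+\epsilon)+\frac{\epsilon}{6+2\epsilon}\le\log(1+\frac23\epsilon)$. It is an equality at $\epsilon=0$, and comparing derivatives reduces it to $3(3+2\epsilon)(1+\epsilon)\le(1+2\epsilon)(3+\epsilon)^2$.

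Now fix $\epsilon$ and put $\sigma=3/(3+\epsilon)$. For $t\ge1/2$,
\[
D'(t)=\tfrac13\sqrt{\sigma(3-2\sigma)}\;e^{-t\sigma}e^t\le\tfrac13\sqrt{3\sigma e^{-5\sigma/3}}\;e^t\le0.272\,e^t .
\]
Since $\frac{d}{dt}(\sqrt{2t}\,e^t)\ge2e^t$, part (b) follows by integration.

\medskip
\emph{(c)} As $\beta\to0$, the density of $V$ converges to $ve^{-v^2/2}$, with Gaussian domination. This limit has second moment $2$. By \eqref{eq:u}, $R[\delta v-u(\delta v)]$ is bounded by $v^2/6$ and converges to it as $\delta\to0$. Dominated convergence in \eqref{eq:eta} gives $(1-e^{-\epsilon\eta})/\epsilon\to1/3$. Since $\epsilon\to0$, both $\eta$ and $\gamma$ tend to $1/3$. \qed

\section{Geometric and Exponential Tails}\label{app:tail}

We prove Lemma~\ref{lem:tail}. Put
\[
\xi=1-\frac\ell\epsilon,\qquad x_j=1-\eta-(j+1)\xi,\qquad h(x)=2\epsilon\int_0^{x^+}te^{-\epsilon t}dt=\frac2\epsilon\,e^{-\epsilon x}\chi(\epsilon x^+).
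\]
For $j\ge0$ we have $(1+\epsilon\gamma)\rho^{j+1}=e^{-\epsilon(j+x_j)}$ and $x_j<1$. Using $|y|=y+2y^-$ on each interval $[j,j+1)$, we obtain
\begin{equation}\label{eq:S}
\T=\gamma+S,\qquad S=\sum_{j\ge0}e^{-\epsilon j}h(x_j).
\end{equation}

\emph{(a)} If $\gamma\ge1$, then every $x_j\le0$, and $S=0$. Otherwise put $v=(1+\epsilon\gamma)\rho\in[\rho,1)$ and $y_j=\epsilon x_j$. Then $y_0=-\log v\le\ell$, and $y_j=y_0-j(\epsilon-\ell)\le y_0(1-j\ell/2)$, because $\epsilon-\ell\ge\ell^2/2$. Therefore
\[
\chi(y_j^+)\le\chi(y_0)\big((1-j\ell/2)^+\big)^2\le\chi(y_0)\rho^j .
\]
The $j$th term of $S$ is $\frac2\epsilon v\rho^j\chi(y_j^+)$. Also
\[
v\chi(y_0)=1-v+v\log v\le\frac{(1-v)^2}{1+v}\le\frac{(1-\rho)^2(1-\gamma)^2}{1+\rho}.
\]
Summing the geometric series gives $S\le2\rho(1-\gamma)^2/(1+\rho)^2\le(1-\gamma)^2/2$.

\medskip
\emph{(b)} It suffices to show that
\begin{equation}\label{eq:step}
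h(x)+e^{-\epsilon}H(x)\le H(x+\xi)\qquad\text{for }x\le1 ,
\end{equation}
since the sum in \eqref{eq:S} is then bounded by a telescoping sum, and $S\le H(x_0+\xi)=H(1-\eta)$.

Inequality \eqref{eq:step} is trivial for $x\le0$. A function $f$ with $f(0)\ge0$ and $f+f'/2\ge0$ on $[0,1]$ is nonnegative there. Since $H+H'/2=x^2$ for $x\ge0$, it is enough to prove that
\begin{equation}\label{eq:step2}
h(x)+\epsilon xe^{-\epsilon x}\le(1-e^{-\epsilon})x^2+2\xi x+\xi^2\qquad\text{for }0\le x\le1 .
\end{equation}
Put $a=1/(1+2\epsilon/3)$. We use four elementary bounds:
\[
h(x)\le\frac{\epsilon x^2}{1+2\epsilon x/3},\qquad e^{-\epsilon x}\le\frac1{1+\epsilon x},\qquad 2\xi\ge\epsilon a,\qquad 1-e^{-\epsilon}\ge\epsilon a .
\]
The first is $(2+4y/3)\chi(y)\le y^2e^y$, which holds coefficient by coefficient. The third is $\log(1+\epsilon)\le\epsilon(6+\epsilon)/(6+4\epsilon)$. The fourth holds for $\epsilon\le\sqrt3$, because $e^\epsilon(1-\epsilon/3)\ge1+2\epsilon/3+\epsilon^2/6-\epsilon^4/18$.

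After these bounds are inserted, \eqref{eq:step2} reduces to
\begin{equation}\label{eq:step3}
\frac{\frac23x^2(1-x)}{1+2\epsilon x/3}+\frac{x(\frac23-x)}{1+\epsilon x}\le\frac a4 .
\end{equation}
For $x\ge2/3$, the second term is nonpositive and the first is at most $\frac23ax(1-x)\le a/6$. For $x\le2/3$, since $\epsilon\le13/8$, the left side is at most
\[
\frac{x(2-x-2x^2)}{3(1+2\epsilon x/3)}\le a\cdot\frac{25\,x(2-x-2x^2)}{3(12+13x)} .
\]
So \eqref{eq:step3} follows from $200x^3+100x^2-161x+36\ge0$ for $x\ge0$. At $x=3/8$ this cubic has value $15/64$ and slope $-13/8$, and its second derivative is at least $200$. Its minimum is therefore at least $15/64-(13/8)^2/400>0$.

\medskip
\emph{(c)} As $\epsilon\to0$, we have $\xi/\epsilon\to1/2$, and $h(x)=\epsilon(x^+)^2(1+O(\epsilon))$ uniformly in $x\le1$. If also $\eta\to1/3$, then $\gamma\to1/3$, and the Riemann sum $S$ converges to
\[
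\int_0^\infty e^{-v}\big((\tfrac23-\tfrac v2)^+\big)^2dv=H(\tfrac23).
\]
Hence $\T\to\frac13+H(\frac23)=c_*$. \qed

\end{document}
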